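\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\al}{\alpha}
\newcommand{\ze}{\zeta}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Dependent powers of binary forms, by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why must the $d$-th powers of four pairwise non-proportional binary
quadratic forms be linearly independent when $d \ge 6$? Reznick proved this
by a long case analysis. We observe that a dependence would produce a
non-zero polynomial of degree at most $6(d-1)$ with at least $8(d-2)$ zeros.
This leads to a short, self-contained proof of all eleven parts of his main
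theorem on dependent powers. It also shows that his dependence among six
fourteenth powers of quadratics is as short as possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ and $d$ be positive integers, and write $H_k(\cc^2)$ for the space
of complex binary forms of degree $k$. Following Reznick \cite{Re}, call a
set of non-zero forms {\it honest} if no two of them are proportional. A
{\it $\mathcal W_k(r,d)$ set} is an honest set of $r$ forms in $H_k(\cc^2)$
whose $d$-th powers are linearly dependent, and $\Phi_k(d)$ is the least
size of such a set. Non-proportional forms have non-proportional powers and
$\dim H_{kd}(\cc^2) = kd+1$, so $3 \le \Phi_k(d) \le kd+2$.

For linear forms the upper bound is attained: $\Phi_1(d) = d+2$, by
Vandermonde's determinant. Quadratic forms admit shorter relations, such as
\begin{equation}\label{E:two}
(x^2-y^2)^2 + (2xy)^2 = (x^2+y^2)^2
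\end{equation}
and the identity of G\'erardin and Elkies (see \cite[\S1]{Re})
\begin{equation}\label{E:three}
(x^2+xy-y^2)^3 + (x^2-xy-y^2)^3 = 2(x^2)^3 - 2(y^2)^3.
\end{equation}

Our purpose is to give a short proof of the Main Theorem of \cite{Re}. To
state it, put
\[
\Theta_e(d) = 1 + \min_{t \in \nn}
\left( \frac{td}{e} + \left\lfloor \frac et \right\rfloor \right)
\]
for each divisor $e$ of $d$, where $\nn = \{1,2,\dots\}$.

\begin{theorem}[Reznick's Main Theorem]\label{MT}
\
\begin{enumerate}
\item $\Phi_{k+1}(d) \le \Phi_k(d)$.
\item $\Phi_k(2) = 3$ for $k \ge 2$.
\item (Liouville) If $d \ge 3$, then $\Phi_k(d) \ge 4$ for every $k$.
\item (Hayman) If $d \ge 3$, then $\Phi_k(d) > 1 + \sqrt{d+1}$ for every $k$.
\item (Molluzzo--Newman--Slater)
$\Phi_d(d) \le \Theta_d(d) = 1 + \lfloor \sqrt{4d+1} \rfloor$.
\item If $e \mid d$, then
$\Phi_e(d) \le \min\{\Theta_k(d) : k \le e,\ k \mid d\}$.
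\item If $k \ge 2$, then $\Phi_k(3) = \Phi_k(4) = \Phi_k(5) = 4$.
\item If $d \ge 6$, then $\Phi_2(d) \ge 5$.
\item $\Phi_2(6) = \Phi_2(7) = 5$.
\item $\Phi_2(14) \le 6$.
\item If $d \ge 4$, then $\Phi_2(d) \le \lfloor d/2 \rfloor + 2$.
\end{enumerate}
\end{theorem}

We have corrected two misprints in the arXiv text of \cite{Re}. Part (2)
appears there as $\Phi_k(3) = 3$, which contradicts (3). Part (6) appears
with $k \ge e$, which fails because $\Phi_1(3) = 5$ and $\Theta_3(3) = 4$.
In both cases, the statement above is the one that the argument in
\cite{Re} establishes.

The hard part of \cite{Re} is (8), whose proof takes up two sections. Two of
the four quadratics are diagonalized, the other two are sorted into ``tame''
and ``wild'' cases, and the cases are eliminated by Sylvester's algorithm
and by calculations with coefficients depending on $d$. Parts (3) and (4)
are quoted from the literature. We obtain all three parts from one
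inequality.

\begin{theorem}\label{T:lower}
If $r = \Phi_k(d)$, then
\begin{equation}\label{E:lower}
d \le (r-2)\left( r - \frac{r-1}{k} \right).
\end{equation}
\end{theorem}

The proof compares the degree of a Wronskian with the number of its zeros.
This method is classical, and we claim no priority for the inequality. The
same count occurs inside a proof of Nenashev, Shapiro and Shapiro
\cite{NSS}, and \eqref{E:lower} is essentially the genus zero case of a
bound of Salberger \cite{Sa} for curves on diagonal hypersurfaces. Our
contribution is to apply it to Theorem \ref{MT}. Discarding the term
$(r-1)/k$ gives (4), and keeping it gives (8), so the hardest part of the
theorem needs no argument of its own. We have not found this deduction in
the literature.

The upper bounds come from the constructions of \cite{Re}, with two
economies. Even and odd exponents are treated together in (11), and (10) is
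proved without expanding a fourteenth power, by a count of zeros in the
manner of Klein \cite{Kl}.

Section two contains the upper bounds. In section three we prove Theorem
\ref{T:lower} and deduce the remaining parts of Theorem \ref{MT}. Neither
section relies on a result from the papers cited. Section four discusses the
sources of the arguments and records some further values of $\Phi_k(d)$.

\section{Upper bounds, by synching and symmetry}

\begin{proof}[Proof of Theorem \ref{MT}(1), (2)]
Multiplication by $x$ turns a $\mathcal W_k(r,d)$ set into a
$\mathcal W_{k+1}(r,d)$ set. This proves (1), and then \eqref{E:two} gives
(2).
\end{proof}

For a Laurent polynomial $P(z) = \sum_i c_i z^i$ and $m \in \nn$, summing
over the $m$-th roots of unity gives
\begin{equation}\label{E:synch}
\sum_{\ze^m = 1} P(\ze z) = m \sum_{m \mid i} c_i z^i.
\end{equation}
This operation is called {\it synching} in \cite{Re}. We use it twice.

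\begin{proof}[Proof of Theorem \ref{MT}(5), (6)]
Let $k \mid d$, $t \in \nn$ and $m = td/k$. Apply \eqref{E:synch} to
$(1+z)^d$, set $z = (y/x)^k$ and clear denominators:
\[
\sum_{\ze^m = 1} (x^k + \ze y^k)^d
= m \sum_{i=0}^{\lfloor k/t \rfloor} \binom{d}{im} (x^{k-it}y^{it})^d.
\]
The $m$ binomials and $\lfloor k/t \rfloor + 1$ monomials form an honest
set. Hence $\Phi_k(d) \le \Theta_k(d)$. This gives the inequality in (5)
and, together with (1), gives (6).

To evaluate $\Theta_d(d)$, let $s \in \nn$. The condition
$1 + t + \lfloor d/t \rfloor \le s$ is equivalent to $d < t(s-t)$, and the
largest value of $t(s-t)$ is $\lfloor s^2/4 \rfloor$. So
$\Theta_d(d) \le s$ exactly when $s^2 \ge 4d+4$. As squares are $0$ or $1$
modulo $4$, this means $s^2 > 4d+1$, and the least such $s$ is
$1 + \lfloor \sqrt{4d+1} \rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}(11)]
Put $m = \lfloor d/2 \rfloor + 1$ and write
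\[
(z^{-1} + \al + z)^d = \sum_{i=-d}^{d} c_i(\al) z^i.
\]
We have $c_{-i} = c_i$ and $2m > d$. So if $c_m(\al) = 0$, then only the
constant term survives in \eqref{E:synch}, and setting $z = y/x$ gives
\begin{equation}\label{E:tri}
\sum_{\ze^m = 1} (\ze^{-1}x^2 + \al xy + \ze y^2)^d = m\,c_0(\al)\,(xy)^d.
\end{equation}
It remains to choose a root $\al$ of $c_m$ for which these $m+1$ quadratics
form an honest set.

By the trinomial theorem, $\al^{d-m-2j}$ has a positive coefficient in
$c_m(\al)$ whenever $0 \le 2j \le d-m$. If $d \ge 5$, then $d - m \ge 2$, so
$c_m$ has at least two terms, and therefore has a root $\al \ne 0$. The
trinomials in \eqref{E:tri} are then different forms with the same non-zero
middle coefficient, so no two are proportional. If $d = 4$, then $m = 3$ and
$c_3(\al) = 4\al$. We take $\al = 0$; the three binomials are
non-proportional because the ratios $\ze^2$ of their coefficients differ. In
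either case, no form on the left is proportional to $xy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}(10)]
Extend the dot product bilinearly from $\rr^3$ to $\cc^3$. The coordinates
of
\[
q(x,y) = \bigl(x^2-y^2,\ 2xy,\ i(x^2+y^2)\bigr)
\]
are a basis of $H_2(\cc^2)$, so by \eqref{E:two}, $q$ identifies $\pp^1$
with the conic $C = \{u \cdot u = 0\} \subset \pp^2$. Let
$\pm v_1,\dots,\pm v_6 \in \rr^3$ be the vertices of a regular icosahedron.
The six quadratics $v_j \cdot q(x,y)$ form an honest set, so it suffices to
show that
\[
F(u) = \sum_{j=1}^6 (v_j \cdot u)^{14}
\]
vanishes on $C$.

The rotation group $G$ of the icosahedron preserves $F$ and $C$. It has $60$
elements, whose orders are $1$, $2$, $3$ and $5$. If $[u] \in C$, then the
real and imaginary parts of $u$ are orthogonal and have the same non-zero
length, so only the identity rotation fixes the vector $u$. The stabilizer
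of the point $[u]$ thus acts faithfully on the line $\cc u$, and so is
cyclic. It follows that every orbit of $G$ on $C$ has $60$, $30$, $20$ or
$12$ points.

If $F$ did not vanish identically on $C$, then its $28$ zeros there, counted
with multiplicity, would be a sum of orbits. This is impossible, since $28$
is not a sum of $12$'s and $20$'s.
\end{proof}

\section{Completing the proof}

We need one standard fact about Wronskians.

\begin{lemma}\label{L:wr}
Let $g_1,\dots,g_n$ be a basis of a space of polynomials in $\cc[t]$ of
degree at most $N$, and let
\[
W = \det\bigl(g_j^{(i)}\bigr)_{0 \le i \le n-1,\ 1 \le j \le n}.
\]
Up to a non-zero constant factor, $W$ is independent of the basis. Moreover,
$W \ne 0$ and $\deg W \le n(N-n+1)$.
\end{lemma}

\begin{proof}
A change of basis multiplies $W$ by the determinant of that change. We may
therefore take the $g_j$ to be monic, with degrees
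$N \ge e_1 > \dots > e_n$. Then $W = ct^E + (\text{lower terms})$, where
\[
E = \sum_{j=1}^n e_j - \binom n2, \qquad
c = \det\bigl(e_j(e_j-1)\cdots(e_j-i+1)\bigr).
\]
Row operations turn $c$ into the Vandermonde determinant
$\det(e_j^{\,i}) \ne 0$. Finally, $\sum e_j \le nN - \binom n2$, so
$E \le n(N-n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Take a $\mathcal W_k(r,d)$ set with $r = \Phi_k(d)$, and put $n = r-1$. By
the minimality of $r$, any $n$ of the $d$-th powers are linearly
independent. Divide the forms by their greatest common divisor, change
variables linearly so that none vanishes at $(1,0)$, and set
$(x,y) = (t,1)$. These steps do not affect the linear relations among the
powers. We obtain polynomials $p_1,\dots,p_r$, all of the same degree $h$,
with no zero common to all of them. Here $h \le k$, and $h \ge 1$ by
honesty. The powers $p_j^d$ span a space of dimension $n$, and any $n$ of
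them are a basis. Let $W$ be the Wronskian of this space.

Given $a \in \cc$, choose $\ell$ with $p_\ell(a) \ne 0$, and compute $W$
from the basis which omits $p_\ell^d$. Each differentiation removes at most
one factor $p_j$ from $p_j^d$, so every entry in the column of $p_j^d$ has
order at least $(d-n+1)\ord_a p_j$ at $a$. Since $\ord_a p_\ell = 0$, we get
\[
\ord_a W \ge (d-n+1) \sum_{j=1}^{r} \ord_a p_j.
\]
(This is trivially true if $d - n + 1 \le 0$.) Now sum over $a$ and apply
Lemma \ref{L:wr} with $N = hd$:
\begin{equation}\label{E:count}
rh(d-n+1) \le \deg W \le n(hd-n+1).
\end{equation}
As $r - n = 1$, this says that $hd \le (n-1)(rh-n)$. Therefore
\[
d \le (r-2)\left(r - \frac{r-1}{h}\right)
\le (r-2)\left(r - \frac{r-1}{k}\right). \qedhere
\]
\end{proof}

For four quadratics without a common factor, \eqref{E:count} reads
$8(d-2) \le 6(d-1)$, which is the count mentioned in the abstract.

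\begin{proof}[Proof of Theorem \ref{MT}(3), (4), (7), (8), (9)]
Let $r = \Phi_k(d)$. Since $r \ge 3$, \eqref{E:lower} gives
$d < r(r-2) = (r-1)^2 - 1$. This is (4), and (3) follows from it.

For $k = 2$, the right side of \eqref{E:lower} equals $2$ when $r = 3$ and
$5$ when $r = 4$. This proves (8).

The lower bounds in (7) and (9) are (3) and (8). The matching upper bounds
come from \eqref{E:three} for $d = 3$ and from (11) for $4 \le d \le 7$;
part (1) carries them to $k > 2$.
\end{proof}

\section{Final remarks}

\subsection{Sources of the arguments}

Wronskians have been used on sums of powers at least since Cartan's work in
value distribution theory. Gundersen and Hayman \cite{GH} survey this
subject, including the results of Green and Hayman behind Theorem
\ref{MT}(4). Newman and Slater \cite{NS} applied the method to polynomials.

The closest antecedent of section three is the proof of
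\cite[Theorem 1]{NSS}. It also removes the common factor and omits a
non-vanishing summand at each point, and it passes through an inequality
which implies \eqref{E:count}. We could not simply quote the resulting
theorem. In the arXiv version, the last step estimates a sum of $r$ terms as
though it had $r-1$, and the conclusion fails for \eqref{E:two}. The count
which precedes that step is unaffected.

The binomial identity in section two goes back to Molluzzo for $k = d$ (see
\cite{NS}). Its extension to divisors of $d$ and the identity \eqref{E:tri}
are taken from \cite{Re}, as are the proofs of (1) and (2). The dependence
among six fourteenth powers first appeared in \cite{Re1}, and its
icosahedral shape is pointed out in \cite{Re}. Describing invariant forms by
the orbits of their zeros is Klein's method \cite{Kl}. Bannai, Okuda and
Tagami \cite[\S1]{BOT} noted an equivalent fact as a consequence of the
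Molien series: every harmonic form of degree $14$ sums to zero over
$v_1,\dots,v_6$.

\subsection{Some exact values}

Theorem \ref{T:lower} says more than Theorem \ref{MT} requires. In
particular, it turns (10) into an equality.

\begin{corollary}
We have $\Phi_2(d) \ge 6$ for $d \ge 10$. Further, $\Phi_k(7) = 5$ for
$2 \le k \le 5$, and $\Phi_k(14) = 6$ for $2 \le k \le 11$.
\end{corollary}

\begin{proof}
The right side of \eqref{E:lower} increases with $r$. Thus
$\Phi_k(d) \le 4$ implies $d \le 8 - 6/k$, and $\Phi_k(d) \le 5$ implies
$d \le 15 - 12/k$. This gives the lower bounds. The upper bounds follow from
Theorem \ref{MT}(1), (9) and (10).
\end{proof}

\subsection{Open questions}

For quadratics, \eqref{E:lower} becomes $d \le \frac12(r-2)(r+1)$. Equality
holds at $(r,d) = (3,2)$, $(4,5)$ and $(6,14)$, the cases which \cite{Re}
associates with the octahedron, the cube and the icosahedron. Does it also
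hold at $(5,9)$? The bounds above show only that $\Phi_2(8)$ and $\Phi_2(9)$
lie in $\{5,6\}$.

The case analysis in \cite{Re} also classifies the $\mathcal W_2(4,4)$ and
$\mathcal W_2(4,5)$ sets. Those classifications are separate from the Main
Theorem, and we have not reproved them. Can the second be derived quickly
from the case of equality in \eqref{E:count}?

\end{document}
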